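# Counterexamples to the Hanson–Toft conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson and Toft conjectured in 1987 that every $(K_{t_1},\dots,K_{t_k})$-co-critical graph on $n$ vertices has at least $(r-2)n-\binom{r-1}{2}$ edges, where $r$ is the Ramsey number. We show that, for every $k\ge2$, this fails for all but finitely many tuples with $t_1,\dots,t_k\ge3$. The true minimum is always $\lambda n+O(1)$ for an integer $\lambda$. For $(K_t,K_t)$ we prove $\lambda=t^2+O(t)$, whereas the conjectured value is exponential in $t$.

## 1. Introduction

Fix $k\ge2$ and $\mathbf t=(t_1,\dots,t_k)$ with all $t_c\ge3$. A *coloured graph* has its edges coloured from $[k]$. A *$c$-clique* is a clique all of whose edges have colour $c$, and we use *$c$-edge* and *$c$-neighbour* similarly. A colouring is *good* if, for every $c$, it has no $c$-clique of size $t_c$. A graph is *colourable* if it has a good colouring.

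A non-complete graph is *co-critical* if it is colourable but adding any edge makes it non-colourable. Let $\operatorname{co}(n)$ be the minimum number of edges of a co-critical graph on $n$ vertices. This is the saturation number of the family of Ramsey-minimal graphs for $\mathbf t$.

Let $r=R(t_1,\dots,t_k)$. The join of $K_{r-2}$ with an independent set of size at least two is co-critical.

**Conjecture (Hanson and Toft [11]).** For $n\ge r$, $\operatorname{co}(n)=(r-2)n-\binom{r-1}{2}$.

Song [3, 14] further conjectured that every co-critical graph has minimum degree at least $r-2$.

### Previous results

- Chen, Ferrara, Gould, Magnant and Schmitt [4] proved the Hanson–Toft conjecture for $\mathbf t=(3,3)$ and $n\ge56$.
- Song's conjecture was proved for $(3,3)$ by Galluccio, Simonovits and Simonyi [10], and for $(3,4)$ by Casas-Rocha, Snyder and Song [3]. The latter paper also gives the general minimum-degree bound $\max_c t_c+\sum_c t_c-2k-1$.
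- In August 2026, Song [14] showed that her conjecture implies $\operatorname{co}(n)\ge(r-2)n-O(1)$. She describes the Hanson–Toft conjecture as wide open.

To our knowledge, the Hanson–Toft construction has not been improved for any $\mathbf t$.

### New results

A *cone colouring* of a coloured graph $S$ is a map $f:V(S)\to[k]$ such that no class $f^{-1}(c)$ contains a $c$-clique of size $t_c-1$. For good $S$, these are exactly the good ways to colour the edges from a new vertex to all of $S$.

Let $\sigma=\sigma(\mathbf t)$ be the least order of a good coloured graph with no cone colouring. When all $t_c$ are equal, $\sigma$ is the smallest minimum degree of a Ramsey-minimal graph [1; 8, Theorem 1.5]. Put
$$\ell=\sum_c(t_c-2).$$

**Theorem 1.** There is an integer $\lambda=\lambda(\mathbf t)$ with $\operatorname{co}(n)=\lambda n+O_{\mathbf t}(1)$. It satisfies
$$\sigma-1\ \le\ \lambda\ \le\ \sigma-1+(m+2)\ell,$$
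where
$$m=b^{2h+2},\qquad b=2(2k)^{k+1},\qquad h=\left\lceil\sqrt{\log_b\ell}\,\right\rceil. \tag{1}$$
If $k\ge7$ and all $t_c=3$, one may instead take $m=4k^2$.

For fixed $k$, (1) gives $m=\ell^{o(1)}$.

**Theorem 2.**

(a) For fixed $k$ and $T=\max_c t_c\to\infty$, we have $\lambda/r\le T^{-1+o(1)}$. Hence $\lambda<r-2$ for all but finitely many $k$-tuples.

(b) We have $t^2-2t\le\lambda(t,t)\le t^2+t^{o(1)}$. Moreover $\lambda(t,t)<r-2$ for every $t\ge100$.

(c) For $\mathbf t=(3,\dots,3)$ we have $\Omega(k^2\log k)\le\lambda\le O(k^3)$. Moreover $\lambda<r-2$ for every $k\ge7$.

Whenever $\lambda<r-2$, the Hanson–Toft conjecture fails for all large $n$. By Lemma 3 below, Song's conjecture then fails too. We do not decide small cases such as $(4,4)$.

### Method

Our lower bound uses the weight behind the saturation bound of Cameron and Puleo [2]. Look at a saturated graph from a vertex $x$ of small degree. Every non-neighbour of $x$ must have prescribed neighbours in the small set $N(x)$, and one counts edges with a weight that charges these neighbours twice. Here the prescription is the following.

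> **(∗)** In a good colouring of a co-critical graph, for any non-adjacent $x,y$ and any colour $c$, the common $c$-neighbours of $x$ and $y$ include a $c$-clique of size $t_c-2$.

The weighted count gives our lower bound. For the upper bound we fix a small set $S$, the intended $N(x)$, and allow only vertices that have the neighbours in $S$ demanded by (∗). We show that such vertices suffice to build gadgets that force a colouring, in the spirit of the signal senders of Burr, Erdős and Lovász [1]. We then glue finitely many gadgets so that they also force each other's edges to $S$.

We will use the following standard bound (cf. [1]):
$$\sigma\le\prod_c(t_c-1),\quad\text{with equality if }k=2. \tag{2}$$
To see it, colour each pair in $\prod_c[t_c-1]$ by the first coordinate in which it differs. This is good. A cone colouring must omit colour 1 on a whole block with fixed first coordinate, so by induction none exists. Now let $k=2$ and take fewer than $(t_1-1)(t_2-1)$ vertices. A maximal family of disjoint 1-cliques of size $t_1-1$ has at most $t_2-2$ members. Giving their vertices colour 2, and the rest colour 1, is a cone colouring.

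## 2. The lower bound and the existence of $\lambda$

The weight below is that of [2]. It also occurs in earlier work of Day [5], whose closure argument we follow, as adapted to co-critical graphs by Song [14].

**Lemma 3.** For all integers $d\ge1$ and $N\ge0$ there is $C$ such that every $n$-vertex co-critical graph $G$ with at most $N$ vertices of degree less than $d$ has at least $dn-C$ edges.

*Proof.* Fix a good colouring. For $D\subseteq V(G)$, obtain $\overline D$ from $D$ by repeatedly adding vertices with at least $d$ neighbours in the current set. Put $Y=V(G)\setminus\overline D$ and $\operatorname{wt}(y)=2\deg_{\overline D}(y)+\deg_Y(y)$. Then
$$e(G)\ge d(|\overline D|-|D|)+\tfrac12\sum_{y\in Y}\operatorname{wt}(y).$$
Call $y\in Y$ *light* if $\operatorname{wt}(y)<2d$. It suffices to find a set $D$ of bounded size with no light vertex.

Start with the set $D$ of vertices of degree less than $d$. Every vertex of $Y$ then has a neighbour in $Y$. For each coloured neighbourhood in $D$ that occurs among light vertices, choose one such light vertex $y_0$ and a neighbour $z\in Y$ of $y_0$. Add to $D$ all these vertices $z$ and their neighbours in $\overline D$. The resulting set $D'$ has size at most $|D|+d(k+1)^{|D|}$.

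Let $g_D(w)=d+1$ for $w\in D$, and $g_D(w)=\min(\deg_D(w),d)$ otherwise. This is monotone in $D$. Suppose $y$ is light for $D'$, and hence for $D$. We claim that $g_{D'}(w)>g_D(w)$ for some $w\in N(y)$.

Take the pair $y_0,z$ chosen for the coloured neighbourhood of $y$. If $yz$ is an edge, take $w=z$. Otherwise apply (∗) to $y,z$ in the colour of $y_0z$. The clique obtained is not contained in $D$, since it would then form a forbidden clique with $y_0z$. So $y$ and $z$ have a common neighbour $w\notin D$. Either $w\in\overline D$, and then $w\in D'$, or $\deg_D(w)<d$ and $w$ gains the neighbour $z\in D'$. This proves the claim.

A light vertex $y$ has $\sum_{w\in N(y)}g_D(w)<2d(d+1)$. So none remains after $2d(d+1)$ iterations. ∎

**Lemma 4.** For every $d\ge0$ there is $N$ such that, if some co-critical graph $G$ has at least $N$ vertices of degree at most $d$, then $\operatorname{co}(n)\le dn+O(1)$.

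*Proof.* For large $N$, the sunflower lemma gives an independent set $I$ of $k^d+1$ vertices of degree at most $d$ whose neighbourhoods pairwise intersect in the same set $D$. For $J\subseteq I$, form $G_J$ from $G$ by adding, for each $x\in J$, a vertex $x'$ adjacent to $x$ and to $N_G(x)$.

The graph $G_I$ is not colourable. Indeed, in a good colouring two vertices $x',y'$ would send the same colours to $D$. We could then add $xy'$ in the colour of $xx'$, obtaining a good colouring of a graph containing $G+xy$.

Choose $J$ maximal with $G_J$ colourable, and take $x\in I\setminus J$. Add new vertices with neighbourhood $N_G(x)$ to $G_J$ until there are $n$ vertices. The result is colourable. Any further edge at a new vertex creates a copy of $G_{J\cup\{x\}}$, or of $G+xy$ for some non-edge $xy$ of $G$. So in a maximal colourable supergraph on these $n$ vertices, the new vertices still have degree at most $d$. That supergraph is co-critical and has at most $dn+O(1)$ edges. ∎

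Let $\lambda$ be the least integer with $\operatorname{co}(n)\le\lambda n+O(1)$. It exists by the Hanson–Toft example.

Let $xy$ be a non-edge of a co-critical graph $G$ with a good colouring. The coloured graph on $N(x)\cup\{y\}$ has no cone colouring, since otherwise we could recolour the edges at $x$ to colour $G+xy$. Thus $\delta(G)\ge\sigma-1$, and Lemma 3 gives $\lambda\ge\sigma-1\ge1$.

By Lemma 4 and the minimality of $\lambda$, co-critical graphs have boundedly many vertices of degree less than $\lambda$. Lemma 3 now gives $\operatorname{co}(n)=\lambda n+O(1)$. It remains to bound $\lambda$ from above.

## 3. Word graphs

The *rank* of a nonempty coloured graph is $\sum_i(\omega_i-1)$, where $\omega_i\ge1$ is the size of its largest $i$-clique. A good colouring has rank at most $\ell$. Adding a vertex joined in a single colour to all other vertices raises the rank by one.

Fix a colour $c$ and an integer $m$. Put $a_c=t_c-3$, put $a_i=t_i-2$ for $i\ne c$, and let $L=\sum_i a_i=\ell-1$. Let $\Omega=[m]^L$ be the set of *words*. Partition the coordinates so that $a_i$ of them are *$i$-coordinates*.

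A *word graph* for $c$ is a finite coloured graph with a word attached to each vertex, such that for every $i$ and every nonempty $i$-clique $Q$,
$$|Q|+\#\{i\text{-coordinates in which all words of }Q\text{ agree}\}\le a_i+1. \tag{3}$$
In particular, adjacent vertices have different words.

A *rule* is a map $\rho:\Omega\times\Omega\times[k]\to[k]$ that is symmetric in its first two arguments. It gives each word graph a second colouring, the *$\rho$-colouring*: an $i$-edge with words $x,y$ receives colour $\rho(x,y,i)$.

**Definition.** An integer $m>k$ is *sufficient* if the following holds for every $c$, every $U\subseteq\Omega$ with $|U|\ge|\Omega|/k^2$, and every rule $\rho$. Some word graph with all its words in $U$ has a $\rho$-colouring that is not good or has rank at least $L$. We call such a word graph a *witness* for $(U,\rho)$.

We give two sufficient values. Both proofs use Erdős–Szekeres neighbourhood chasing.

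**Lemma 5.** The value of $m$ in (1) is sufficient.

*Proof.* Put $K=2k$, so that $b=2K^{k+1}$. Put $f_i=\max(1,a_i+1-h)$, so that $a_i\le hf_i$. By cycling through the colours, choose a sequence $i_1,\dots,i_L$ in which each $i$ occurs $a_i$ times, with its $p$-th occurrence at position at most $kp$. Call $j$ an *$i$-step* if $i_j=i$.

We construct sets $U=U_1\supseteq\dots\supseteq U_{L+1}$ with $|U_j|\ge K^{-j-1}|\Omega|$. At step $j$, let $i=i_j$ and choose $x_j\in U_j$ uniformly at random. Delete from $U_j$ all words that agree with $x_j$ in at least $f_i$ of the $i$-coordinates. Since $j\le ka_i$, the proportion deleted is at most
$$2^{a_i}m^{-f_i}K^{ka_i+1}\le b^{a_i}m^{-f_i}\le(b^h/m)^{f_i}\le\tfrac12 .$$
Classify the remaining words $y$ by $\rho(x_j,y,i)$, and let $U_{j+1}$ be a largest class. Finally choose any $x_{L+1}\in U_{L+1}$.

For $f\ge1$, let $E(i,f)$ be the event that some $h+1$ of the words chosen in the first $f+h$ $i$-steps all agree on a set of $f$ $i$-coordinates. Given the past, each such word takes prescribed values on $f$ prescribed coordinates with probability at most $K^{k(f+h)+1}m^{-f}$. Using $f+h\le f(h+1)$ and $L\le b^{h^2}$, we get
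$$\Pr E(i,f)\le2^{f+h}L^f\big(K^{k(f+h)+1}m^{-f}\big)^h\le L^f\big(b^{f+h}m^{-f}\big)^h\le\big(Lb^{-h(h+1)}\big)^f\le b^{-f}.$$
These probabilities sum to at most $k/(b-1)<1$. Fix an outcome in which no $E(i,f)$ occurs.

Take the complete graph on $v_1,\dots,v_{L+1}$. Give $v_j$ the word $x_j$, and give $v_jv_{j'}$ colour $i_j$ for $j<j'$. In the $\rho$-colouring each vertex sends a single colour to all later vertices, so the rank is $L$.

It remains to check (3). Let $Q$ be an $i$-clique of size $q\ge2$. Its first $q-1$ vertices come from $i$-steps, so $f:=a_i+2-q\ge1$. If $Q$ violates (3), its words agree in at least $f$ of the $i$-coordinates.

- If $q\le h+1$, then $f\ge f_i$. This contradicts the deletion made at the first vertex of $Q$.
- If $q\ge h+2$, the first $q-1$ vertices of $Q$ omit exactly $f-1$ of the $i$-steps. So its first $h+1$ vertices come from the first $f+h$ $i$-steps. Then $E(i,f)$ occurs, a contradiction. ∎

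The next two lemmas are needed only for the case of triangles.

**Lemma 6.** Let $m\ge196$ and $\emptyset\ne P\subseteq[m]^d$. Two independent uniform elements of $P$ have expected Hamming distance at least $\log_m|P|-4d/m$.

*Proof.* Put $\mu=\ln m$. By subadditivity of entropy, it suffices to show that every distribution $(p_1,\dots,p_m)$, with entropy $H$ in nats, satisfies
$$H\le\Big(1-\sum p_i^2+\frac4m\Big)\mu .$$

Suppose first that all $p_i\le3/4$. We have $\mu-H=\sum g(p_i)$, where $g(p)=p\ln(mp)-p+1/m\ge0$. The concave function $\ln(mp)-1-p\mu$ is positive at $p=4/m$ and at $p=3/4$. Hence $g(p_i)\ge p_i^2\mu$ whenever $p_i\ge4/m$. The other terms contribute at most $4/m$ to $\sum p_i^2$, and the inequality follows.

Now suppose $\max p_i=1-\delta$ with $0<\delta<1/4$; the case $\delta=0$ is trivial. Then $H\le\delta\ln(e/\delta)+\delta\mu$ and $1-\sum p_i^2\ge2\delta(1-\delta)$. Therefore
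$$H-\Big(1-\sum p_i^2\Big)\mu\le\delta\Big(\ln\frac{e}{m\delta}+2\delta\mu\Big).$$
The bracket on the right is convex in $\delta$ and negative at $4/m$ and at $1/4$, so it is negative between them. For $\delta<4/m$, the right side is at most $1/m+32\mu/m^2\le4\mu/m$. ∎

**Lemma 7.** If $k\ge7$ and all $t_i=3$, then $m=4k^2$ is sufficient.

*Proof.* We may take $c=k$, and we have $L=k-1$. Condition (3) says that only colours in $[L]$ occur, that an $i$-edge joins words differing in coordinate $i$, and that no triangle is monochromatic.

Suppose $(U,\rho)$ has no witness. Then no word graph with words in $U$ has a $\rho$-monochromatic triangle. Let $C$ be the set of $\rho$-colours that occur on such word graphs. Taking a disjoint union shows that $|C|\le L-1$.

For $j=0,\dots,L-1$ we construct a word graph on $v_1,\dots,v_j$ with words in $U$, distinct colours $\gamma_1,\dots,\gamma_j\in C$, and a set $P_j\subseteq U\times[L]^j\subseteq[m]^{L+j}$ with $|P_j|\ge|U|$. Each $(x,i_1,\dots,i_j)\in P_j$ describes a new vertex with word $x$, joined to each $v_s$ in colour $i_s$. We require that adding this vertex gives a word graph, and that its edge to $v_s$ has $\rho$-colour $\gamma_s$. Start with $P_0=U$.

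Given $P_j$, we have $|P_j|\ge4m^{L-1}$ and $L+j\le2k-3$. By Lemma 6, some $p\in P_j$ has average distance to $P_j$ at least
$$L-1+\frac1{\log_2(2k)}-\frac{2k-3}{k^2}>L-1.$$
Let $v_{j+1}$ be the vertex described by $p$.

If $p'\in P_j$ is at distance $\Delta$ from $p$, the two agree in $L+j-\Delta$ positions. Each agreement forbids one colour for an edge between the corresponding vertices, and there are no other restrictions. So at least $\Delta-j$ colours of $[L]$ are allowed. In total there are more than $(L-1-j)|P_j|$ allowed pairs $(p',i)$.

For each allowed pair, the $\rho$-colour of the edge to $v_{j+1}$ lies in $C\setminus\{\gamma_1,\dots,\gamma_j\}$, since no triangle is $\rho$-monochromatic. This set has at most $L-1-j$ elements. For $j<L-1$, a largest colour class supplies $\gamma_{j+1}$ and $P_{j+1}$. For $j=L-1$ we have a contradiction. ∎

To pass from rules to arbitrary colourings, we use the Nešetřil–Rödl theorem ([13]; see [7, Theorem 1.2]).

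> Let $\mathcal C$ be a class of finite relational structures closed under isomorphism, induced substructures and free amalgamation. For linearly ordered $A,B\in\mathcal C$ and any $q$, there is a linearly ordered $F\in\mathcal C$ such that every $q$-colouring of the copies of $A$ in $F$ is constant on the copies inside some copy of $B$.

Here copies are induced and order-preserving. Free amalgamation means gluing two structures along a common induced substructure without adding relations.

**Lemma 8.** For every word graph $H_0$ and every $q$, there is a word graph $H$ with the following property. For any labelling of $V(H)$ with $q$ labels and any $\psi:E(H)\to[k]$, there is a copy of $H_0$ on which labels depend only on words and $\psi$ is the $\rho$-colouring for some rule $\rho$.

*Proof.* Regard words as unary relations and colours as binary relations. Since (3) concerns only cliques, the theorem applies to word graphs. Order $H_0$ so that its words are lexicographically nondecreasing. Adjacent vertices have different words, so the ordered isomorphism type of an edge of $H_0$ is determined by its colour and its unordered pair of words. Apply the theorem successively to each of the finitely many ordered vertex types and edge types. ∎

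## 4. The construction

Fix a sufficient $m$. A *base* is a good coloured graph $S$ that uses all $k$ colours and contains disjoint sets $A_1,\dots,A_k$ with these properties.

- **(B1)** $A_c$ consists of $t_c-2$ *parts* of size $m+2$. The $c$-edges inside $A_c$ are exactly the pairs from different parts.
- **(B2)** Some part $Z_c$ of $A_c$ spans no edges and sends no $c$-edge to $S\setminus A_c$.
- **(B3)** $S$ has a cone colouring, and every cone colouring is identically $c$ on $A_c$, for each $c$.

**Proposition 9.** If $S$ is a base, then $\lambda\le|S|$.

The proof occupies the rest of this section. Let $\mathcal K$ be the class of finite good coloured graphs that contain $S$ as an induced coloured subgraph and satisfy the following condition. For each $c$, every vertex outside $S$ has a $c$-neighbour in every part of $A_c$, and exactly one in $Z_c$. We call the vertices outside $S$ *outer*.

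The class $\mathcal K$ is closed under deleting outer vertices and under free amalgamation over its members. By the usual Fraïssé construction, there is a countable coloured graph $M\supseteq S$ such that:

- every finite induced subgraph $D$ of $M$ containing $S$ belongs to $\mathcal K$;
- if such a $D$ is an induced subgraph of $D'\in\mathcal K$, then $D'$ has an induced embedding into $M$ that fixes $D$.

Write $\varphi$ for the colouring of $M$. A *symmetry* is a permutation $\pi$ of $[k]$ with $t_{\pi(c)}=t_c$ for all $c$.

**Lemma 10.** Every good colouring $\psi$ of the underlying graph of $M$ equals $\pi\circ\varphi$ for a symmetry $\pi$.

*Proof.* Colours refer to $\varphi$ unless $\psi$ is mentioned.

**Step 1.** *Let $X\subseteq V(M)$ span no $c$-edge, with $|X|\le k+1$ and with $X\cap S$ a clique of size at most two. Let $u\in X$. Then some outer vertex $w$, joined to all of $X$ in colour $c$, has $\psi(uw)\ne\psi(uv)$ for every neighbour $v\in X$ of $u$.*

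Consider word graphs for $c$. Let $H_0$ be the disjoint union of one witness for each pair $(U,\rho)$ and one isolated vertex for each word. Take $H$ from Lemma 8 with $q=k^{|X|}$.

Choose $z\in A_c$ such that $X\cup\{z\}$ spans no $c$-edge, as follows. If $X$ meets $A_c$, take $z\in X\cap A_c$. Otherwise take $z\in Z_c$; this is possible because each vertex of $X$ has at most one $c$-neighbour there.

Set aside the part containing $z$. For each $i$, identify the $a_i$ remaining parts of $A_i$ with the $i$-coordinates. In each of these parts, identify $m$ vertices outside $X$ with the letters $1,\dots,m$. Add a disjoint copy of $H$ to $M[S\cup X]$. Join each vertex of $H$ to all of $X\cup\{z\}$ in colour $c$. Join it also to the letters of its word, using colour $i$ for letters in $A_i$.

The resulting graph lies in $\mathcal K$. Indeed, an $i$-clique that meets $H$ in a nonempty set $Q$ consists of $Q$, some common letters of $Q$ in $A_i$, and, only if $i=c$, at most one vertex of $X\cup\{z\}$. By (3) its size is at most $t_i-1$. The condition on outer vertices holds because $X\cap A_c$ lies in the part containing $z$, and $|X\cap Z_c|\le1$ by (B2). We may therefore regard this graph as lying in $M$.

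Label each $w\in V(H)$ by $(\psi(xw))_{x\in X}$, and pass to the copy of $H_0$ and the rule $\rho$ given by Lemma 8. There is a set of at least $|\Omega|/k$ words on which $\psi(uw)$ is constant. If Step 1 fails, this constant equals $\psi(uv)$ for some neighbour $v\in X$ of $u$. On a subset $U$ of at least $|\Omega|/k^2$ of these words, $\psi(vw)$ is also constant.

Since $\psi$ is good, the witness for $(U,\rho)$ has $\psi$-rank at least $L=\ell-1$. Adding $v$ and then $u$ raises the rank to at least $\ell+1$. This is a contradiction.

**Step 2.** *Suppose $uv$ and $uv'$ are $c$-edges, $v'$ is outer, and $vv'$ is a non-edge. Then $\psi(uv)=\psi(uv')$.*

Start with $X=\{u,v,v'\}$. Apply Step 1 for each of the other $k-1$ colours in turn, each time adding the vertex $w$ to $X$. We obtain $k-1$ edges at $u$ whose $\psi$-colours are distinct and differ from both $\psi(uv)$ and $\psi(uv')$. Hence $\psi(uv)=\psi(uv')$. This argument also shows that $\psi$ uses all $k$ colours.

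**Step 3.** *Any two $c$-edges $uv$ and $u'v'$ have the same $\psi$-colour.*

Choose three transversals $T_1,T_2,T_3$ of the $\ell$ parts as follows.

- $T_1$ avoids $v$. It contains $u$ if $u\in A_c$. Otherwise it avoids $u$ and any $c$-neighbour of $u$ in $Z_c$.
- $T_3$ is chosen in the same way for $u',v'$.
- $T_2$ avoids $T_1\cup T_3\cup\{u,u'\}$.

This is possible because each part has at least five vertices. Add new vertices $w_1,w_2,w_3$ to $M[S\cup\{u,v,u',v'\}]$. Join $w_j$ to $T_j\cap A_i$ in colour $i$ for every $i$, and include the path $uw_1w_2w_3u'$ in colour $c$.

The edges $w_1w_2$ and $w_2w_3$ lie in no triangle. The set $(T_1\cap A_c)\cup\{u\}$ contains no $c$-clique of size $t_c-1$, and the same holds for $T_3$ and $u'$. So this extension lies in $\mathcal K$ and can be found in $M$. Step 2 applies to each consecutive pair in the sequence
$$vu,\quad uw_1,\quad w_1w_2,\quad w_2w_3,\quad w_3u',\quad u'v'.$$
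This proves Step 3.

Thus $\psi=\pi\circ\varphi$ for some map $\pi:[k]\to[k]$. It is a permutation, since $\psi$ uses all colours. An outer vertex lies in a $c$-clique of size $t_c-1$, so $t_{\pi(c)}\ge t_c$ for all $c$. Summing over $c$ gives equality throughout. ∎

Compactness now forces the colouring on any given finite set, but only by introducing further vertices. The next lemma forces the edges from all these vertices to $S$ as well.

**Lemma 11.** There is a finite $G_0\in\mathcal K$ such that every good colouring of its underlying graph agrees, up to a symmetry, with the given colouring on all edges meeting $S$.

*Proof.* The *profile* $p(w)$ of an outer vertex $w$ is its coloured neighbourhood in $S$. Adjacent outer vertices have different profiles, since otherwise a $c$-edge between them would form a forbidden clique with a transversal of $A_c$.

Let $\Sigma$ be the finite set of profiles occurring in $M$, and choose one vertex of each profile, called a *root*. By Lemma 10 and König's infinity lemma, $M$ has a finite induced subgraph $\Gamma$, containing $S$ and the roots, with the following property. Every good colouring of $\Gamma$ agrees with $\varphi$, up to a symmetry, on the subgraph induced by $S$ and the roots.

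Let $W=V(\Gamma)\setminus S$ and $\Lambda=(\mathbb Z/4\mathbb Z)^W$, with standard basis $(e_w)$. The graph $G_0$ has vertex set $S\cup(\Sigma\times\Lambda)$. It is the union of copies $\Gamma_g$ of $\Gamma$, one for each $g\in\Lambda$, where $\Gamma_g$ fixes $S$ and places $w\in W$ at
$$(p(w),\ g+e_w).$$
The copies agree on edges meeting $S$. Each outer vertex of $G_0$ is a root in some copy. Each edge between outer vertices lies in a unique copy, since $e_w-e_{w'}$ determines $(w,w')$. So the colouring of $G_0$ is well defined.

We claim that every triangle $y_1y_2y_3$ of outer vertices lies in a single copy. Let its edges $y_1y_2$, $y_2y_3$, $y_3y_1$ be the images of $w_1w_2'$, $w_2w_3'$, $w_3w_1'$, respectively. Then
$$(e_{w_1}-e_{w_2'})+(e_{w_2}-e_{w_3'})+(e_{w_3}-e_{w_1'})=0.$$
All coefficients have absolute value at most three, so this holds over $\mathbb Z$. The three arcs $(w_1,w_2')$, $(w_2,w_3')$, $(w_3,w_1')$ therefore form a directed triangle in $\Gamma[W]$. Its three vertices have distinct profiles. Since $w_j$ and $w_j'$ both have the profile of $y_j$, they are equal. A copy is determined by the position of any one vertex of $W$, so the three edges lie in the same copy.

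It follows that every clique of $G_0$ lies in one copy, and hence $G_0\in\mathcal K$. Any good colouring of $G_0$ gives a symmetry on each copy. These symmetries coincide, because $S$ uses every colour. Since every outer vertex is a root in some copy, the lemma follows. ∎

*Proof of Proposition 9.* Add $n-|G_0|$ new vertices to $G_0$, each with neighbourhood exactly $S$. By (B3), the resulting graph $G$ is colourable.

Consider any good colouring of $G$. After applying a symmetry, it agrees with the given colouring on all edges of $G_0$ meeting $S$. By (B3), each new vertex $x$ is then joined to all of $A_c$ in colour $c$. So for every $y\notin S\cup\{x\}$ and every $c$, the common $c$-neighbours of $x$ and $y$ include a transversal of $A_c$. This is a $c$-clique of size $t_c-2$, so the colouring does not extend to $xy$. As the colouring was arbitrary, $G+xy$ is not colourable.

Extend $G$ to a maximal colourable graph on the same vertices. This graph is co-critical, and all added edges lie inside $V(G_0)$. It has at most $|S|n+\binom{|G_0|}{2}$ edges. ∎

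## 5. Proofs of the theorems

### Proof of Theorem 1

By Section 2, Lemmas 5 and 7, and Proposition 9, it suffices to construct a base of order $\sigma-1+(m+2)\ell$.

Take a good coloured graph $F$ of order $\sigma$ with no cone colouring, and a vertex $w$ of $F$. Then $F-w$ has a cone colouring. Since it does not extend, $w$ is incident with every colour.

Form $S$ from $F-w$ by adding, for each $c$, a complete $(t_c-2)$-partite graph $A_c$ in colour $c$ with parts of size $m+2$. Join every vertex of $A_c$ to $F-w$ exactly as $w$ was joined, but omit the edges of colour $c$.

A $c$-clique meeting $A_c$ lies inside $A_c$. Any other monochromatic clique contains at most one added vertex and corresponds to a clique of $F$. So $S$ is good. It uses all colours and satisfies (B1) and (B2).

Any cone colouring of $F-w$ extends to $S$ by giving $A_c$ colour $c$. Conversely, suppose a cone colouring of $S$ gives some vertex of $A_c$ a colour $c'\ne c$. Restricting it to $F-w$ and giving $w$ colour $c'$ would be a cone colouring of $F$, which is impossible. This proves (B3). ∎

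### Proof of Theorem 2(a)

Assume $t_1=T$, and put $\Pi=\prod_c(t_c-1)$. Theorem 1 and (2) give $\lambda\le\Pi\,T^{o(1)}$.

Join $\lfloor(t_2-1)/2\rfloor$ extremal $(T,3)$ Ramsey colourings to one another in colour 2. Then, for each $c\ge3$ in turn, join $t_c-1$ copies of the current graph in colour $c$. This shows that
$$r-1\ge(R(T,3)-1)\left\lfloor\frac{t_2-1}{2}\right\rfloor\prod_{c\ge3}(t_c-1).$$
Kim's bound $R(T,3)=\Omega(T^2/\log T)$ [12] gives $r=\Omega(\Pi T/\log T)$, as required. ∎

### Proof of Theorem 2(b)

The lower bound follows from Theorem 1 and (2).

For the upper bound we build a smaller base. Take $m$ from (1), and put $a=t-2$ and $q=m+2=t^{o(1)}$. Assume $t$ is large enough that $q<a$. Call the colours red and blue.

1. Take $a+1$ blue cliques of size $q$, the *columns*, and join them to one another in red. Take $a-q$ red cliques of size $a+1$, the *rows*, and join them in blue to one another and to all columns. Call the result $P$. It has $a(a+1)$ vertices, red clique number $a+1$, and blue clique number $a$.
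2. Add a red $K_a$, called $C_1$, joined to all of $P$ in blue.
3. Let $J$ be the complete $a$-partite graph with $q$ parts of size two and all other parts of size one. Add a blue copy $C_2$ of $J$, joined to all of $C_1$ in red. Add a red copy $C_3$ of $J$, joined to all of $C_2$ in blue.
4. Form $A_{\rm red}$ from $a-1$ columns and one new independent $q$-set, joined in red to these columns. Form $A_{\rm blue}$ from a $q$-subset of each row and $q$ new independent $q$-sets, with all pairs from different parts blue.
5. For $i\in[q]$, let $J_i$ be the $a$-clique of $J$ that uses the second vertex of the $i$-th two-vertex part and the first vertex of every other part. Join the $i$-th vertex of each part of $A_{\rm red}$ in blue to the copy of $J_i$ in $C_2$. Join the $i$-th vertex of each part of $A_{\rm blue}$ in red to the copy of $J_i$ in $C_3$.

Call this graph $S$. Any $j\ge1$ of the cliques $J_i$ share at most $a+1-j$ vertices.

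A red clique meeting $C_3$ has its remaining vertices in one part of $A_{\rm blue}$, so it has size at most $a+1$. Every other red clique with an edge lies in $P$, in $A_{\rm red}$, or in $C_1\cup C_2$. A blue clique meeting $C_2$ has its remaining vertices in one part of $A_{\rm red}$, or has just one remaining vertex, in $C_3$. Every other blue clique with an edge lies in $P\cup C_1$ or in $A_{\rm blue}$. In all cases the size is at most $a+1=t-1$, so $S$ is good.

Condition (B1) holds by construction, and the new independent parts give (B2). Colouring $C_1\cup C_3\cup A_{\rm red}$ red and all other vertices blue is a cone colouring.

Conversely, every cone colouring is blue on some vertex of each row and on an entire column. So it is blue on a blue $K_a$ in $P$. This successively forces $C_1$ to be red, $C_2$ blue, $C_3$ and $A_{\rm red}$ red, and $A_{\rm blue}$ blue. Thus (B3) holds, and Proposition 9 gives
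$$\lambda(t,t)\le a(a+1)+a+2(a+q)+q+q^2=t^2-4+q^2+3q=t^2+t^{o(1)}.$$

For the explicit range $t\ge100$, use Theorem 1 with $b=128$ and $\ell=2t-4$.

- If $\ell\le2^{28}$, then $m\le2^{42}$, so $\lambda+2\le1.01\cdot2^{43}t<2^{t/2}$.
- If $\ell>2^{28}$, then $h\le\log_b\ell$, so $m\le2^{14}\ell^2$ and $\lambda+2\le2^{15}\ell^3<2^{t/2}$.

Since $R(t,t)>2^{t/2}$ [6], we obtain $\lambda<r-2$. ∎

### Proof of Theorem 2(c)

Fox, Grinshpun, Liebenau, Person and Szabó [8, Theorems 1.1 and 1.5] proved that $\Omega(k^2\log k)\le\sigma\le O(k^2\log^2k)$ for triangles. Theorem 1 with $m=4k^2$ now gives both asymptotic bounds.

For $k\ge7$, Theorem 1 and (2) give
$$\lambda<2^k+4k^3+2k\le1514\cdot2^{k-7}.$$
Fredricksen and Sweet [9] proved that $r\ge1682$ for $k=7$. Joining two copies of a colouring in a new colour then gives $r-1\ge1681\cdot2^{k-7}$ for all $k\ge7$. Hence $\lambda<r-2$. ∎
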